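\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pD}{\partial D}
\newcommand{\K}{\mathcal{K}^*}
\newcommand{\Dm}{|\mathcal{D}|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}

\title[Localization of plasmon resonances by moments]{Localization of plasmon resonances by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the Neumann-Poincar\'e eigenfunctions of a smooth inclusion are distributed over its boundary. Ammari, Chow and Liu showed that, on average over a spectral window, their size near a point is governed by the curvature at that point. We give a short proof of this theorem which needs only the calculus of principal symbols, Parseval's identity and the method of moments. The proof yields a pointwise and uniform limit, and it removes the ellipticity assumption for all Sobolev exponents above $-d/2$. One of its estimates, combined with a commutator identity, also gives the accompanying quantum ergodicity theorem.
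\end{abstract}

\maketitle

\noindent{\bf Keywords:}~~surface plasmon resonance, Neumann-Poincar\'e operator, localization, curvature, pointwise Weyl's law, quantum ergodicity

\smallskip

\noindent{\bf 2020 Mathematics Subject Classification:}~~58J50, 58J51, 35P20, 35Q60

\section{Introduction}

\subsection{Mathematical setup}

Let $D\subset\R^d$, $d\geq3$, be a bounded domain with $\mathcal C^\infty$ boundary, surface measure $d\sigma$ and outward unit normal $N$. Put $n=d-1$, and let $\varpi_d$ be the area of $\mathbb S^{d-1}$. The single-layer potential and the Neumann-Poincar\'e (NP) operator are
\[
\mathcal S[\phi](x)=\frac{1}{(2-d)\varpi_d}\int_{\pD}\frac{\phi(y)\,d\sigma(y)}{|x-y|^{d-2}},\qquad
\K[\phi](x)=\frac1{\varpi_d}\int_{\pD}\frac{(x-y)\cdot N(x)}{|x-y|^d}\,\phi(y)\,d\sigma(y).
\]
Suppose that the permittivity equals $\gamma_c$ in $D$ and $\gamma_m\neq\gamma_c$ outside. Then $\mathcal S[\phi]$ solves the source-free electrostatic transmission problem exactly when
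\[
\K[\phi]=\lambda\phi,\qquad \lambda=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)}.
\]
The NP eigenfunctions $\phi_i$ are thus the surface charges of the plasmon resonant modes. Their eigenvalues $\lambda_i$ tend to zero. We fix $0<r<s$ and consider, as $h\to+0$, the eigenfunctions with index in
\begin{equation}\label{eq:J}
J(h):=\{i:\ rh^2\le\lambda_i^2\le sh^2\}.
\end{equation}

\subsection{Connection to existing studies}

Bl{\aa}sten, Li, Liu and Wang \cite{BLLW} observed numerically that plasmon resonances concentrate where the boundary is strongly curved. Ammari, Chow and Liu \cite{ACL} turned this into a theorem, assuming that $\K$ is elliptic. Their main result \cite[Theorem 4.1]{ACL} concerns the intensity, summed over $J(h)$, of the derivatives of any real order $\alpha$ of the $\phi_i$. It states that the averages of this intensity near two points $p$ and $q$ have the limiting ratio $V_\alpha(p)/V_\alpha(q)$, where $V_\alpha$ is a weighted volume determined by the principal curvatures. A companion result \cite[Theorem 4.2 and Corollary 4.3]{ACL} describes almost all individual eigenfunctions through the ergodic components of a Hamiltonian flow. Integrable flows were treated afterwards in \cite{ACLS}.

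We prove these three statements as Theorems \ref{thm:main} and \ref{thm:qe} and Corollary \ref{cor:erg}. Two points of formulation should be noted at once. We work with $\mathcal C^\infty$ boundaries, as the arguments of \cite{ACL} do, although its introduction mentions H\"older classes. Also, the volumes are taken in the Liouville measure; with Riemannian area the statement is false. Both points are explained in Appendix \ref{app}.

Weyl's law for the NP eigenvalues is due to Miyanishi \cite{M} and Miyanishi-Rozenblum \cite{MR}, who rely on the theory of Birman-Solomyak \cite{BS}; see \cite{JKM} for remainder estimates. For elliptic operators, pointwise Weyl's laws are classical, and H\"ormander \cite{H68} obtained them with sharp remainder from the wave group. Recent proofs of Weyl-type laws for operators of negative order \cite{P,MXZ} pass through complex powers and zeta functions. We use none of these results.

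\subsection{Discussion of the method}

The proof of the localization theorem in \cite{ACL} regularizes the symbol of $\K$ at the zero section and sets up a semiclassical calculus. It then applies the Helffer-Sj\"ostrand functional calculus and a trace formula, passes to sharp spectral cutoffs, and lets the averaging radius shrink slowly.

We look instead at a single vector. The sum $\sum_{J(h)}|\phi_i(p)|^2$ is, up to normalization, the squared length of a spectral projection of the Dirac mass at $p$. Frequencies of the Dirac mass far from $1/h$ contribute little, by Bessel's inequality (Lemma \ref{lem:bessel}). What remains is a bump of width $h$, on which a pseudodifferential operator acts through its principal symbol at $p$. This gives all moments of the spectral measure of the bump, and hence the measure itself (Lemma \ref{lem:moments}). Only integer powers of the layer potentials occur, and no functional calculus, trace formula, propagator or Tauberian theorem is needed.

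The conclusion is also stronger. The limit holds pointwise, so the averaging radius may tend to zero at any rate. For $\alpha>-d/2$ ellipticity is not needed, as was expected in \cite[Section 3.1]{ACL}. For the quantum ergodicity theorem, one commutator replaces Egorov's theorem and the time averages.

The ingredients have a long history. Freezing coefficients at a point is a standard device in spectral asymptotics, and moments are the traditional route to Szeg\H{o}-type theorems \cite{GS,W}. Quantum ergodicity goes back to \cite{Sh,Z,CdV}, and non-ergodic flows were studied by Rivi\`ere \cite{R}. Commutators are used in place of the propagator in \cite{CHT}, and Hilbert-Schmidt bounds for the quantum variance appear, for example, in \cite{AL}. Our contribution is to arrange these ideas into a direct proof.

Section \ref{sec:2} fixes the notation and recalls the symbols. Section \ref{sec:3} proves the pointwise Weyl's law and a variance estimate. Section \ref{sec:4} deduces the localization results. Theorem \ref{thm:main} does not depend on Section \ref{sec:var}.

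\section{Layer potentials and their symbols}\label{sec:2}

We write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\pD,d\sigma)$, linear in the first argument and extended to distributions. We write $H^t$ for the Sobolev spaces on $\pD$, $|\xi|_x$ for the Riemannian length of $\xi\in T_x^*(\pD)$, and $\Psi^m$ for the classical pseudodifferential operators of order $m$. We use the basic properties of this class \cite[Chapter 7]{T}: the principal symbols of products, adjoints and commutators, Sobolev continuity, parametrices, and smoothness of kernels off the diagonal. As in \cite{ACL}, $\Dm^\alpha\in\Psi^\alpha$ has principal symbol $|\xi|_x^\alpha$. Its lower order terms may be chosen freely.

Put $G:=-2\mathcal S$, acting on $\pD$. The following facts are classical; see \cite[Chapter 7, \S11]{T} and \cite{KPS}. The operators $G$ and $\K$ belong to $\Psi^{-1}$. The operator $G$ has principal symbol $|\xi|_x^{-1}$ and an inverse in $\Psi^1$. The form $\la\phi,\psi\ra_*:=\la G\phi,\psi\ra$ is an equivalent inner product on $H^{-1/2}$, for which $\K$ is compact and self-adjoint.

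The principal symbol $k$ of $\K$ is also known \cite{MR,ACL}, and it is quickly recovered. Let $\kappa_1,\dots,\kappa_n$ be the principal curvatures at $x$, positive for a ball, and use orthonormal coordinates $z$ along the principal directions. The leading part of the kernel of $G$ is $G_0(z)=2|z|^{2-d}/((d-2)\varpi_d)$, with Fourier transform $|\xi|^{-1}$. That of $\K$ is
$\sum_j\kappa_jz_j^2/(2\varpi_d|z|^d)=-\frac14\sum_j\kappa_jz_j\partial_jG_0$. Hence
\begin{equation}\label{eq:k}
k(x,\xi)=\frac14\sum_{j=1}^n\kappa_j\,\partial_{\xi_j}\frac{\xi_j}{|\xi|}=\frac1{4|\xi|^3}\sum_{j=1}^n\widetilde\kappa_j(x)\,\xi_j^2,\qquad \widetilde\kappa_j:=\sum_{l\ne j}\kappa_l .
\end{equation}
The Hamiltonian is $H:=k^2$. It is homogeneous of degree $-2$ in $\xi$. The hypothesis of \cite{ACL} is the ellipticity of $\K$:

\medskip
\noindent\textbf{Assumption (A)}\quad $k(x,\xi)\ne0$ for all $x\in\pD$ and $\xi\neq0$.
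\medskip

The characteristic variety $\Sigma_x:=\{\eta: H(x,\eta)=1\}$ consists of the points $\eta=|k(x,\omega)|\,\omega$ with $|\omega|_x=1$ and $k(x,\omega)\neq0$. Its Liouville measure $\sigma_{x,H}$ is defined by the polar decomposition
\begin{equation}\label{eq:polar}
d\xi=\tau^{n-1}\,d\tau\,d\sigma_{x,H}(\eta),\qquad \xi=\tau\eta,\quad\tau>0,
\end{equation}
so that $d\sigma_{x,H}=|k(x,\omega)|^nd\omega$. The weighted volume is
\begin{equation}\label{eq:V}
V_\alpha(x):=\int_{\Sigma_x}|\eta|_x^{1+2\alpha}\,d\sigma_{x,H}(\eta)=\int_{\mathbb S^{n-1}}\Big|\frac14\sum_{j=1}^n\widetilde\kappa_j(x)\,\omega_j^2\Big|^{d+2\alpha}d\omega .
\end{equation}
Under Assumption (A) it is continuous and positive for every $\alpha$. For $\alpha>-d/2$ it is always continuous, and it vanishes only where all the $\kappa_j$ vanish.

Let $(\phi_i)$ be any $\la\cdot,\cdot\ra_*$-orthonormal basis of $H^{-1/2}$ with $\K\phi_i=\lambda_i\phi_i$. If $\lambda_i\neq0$, then $\phi_i=\lambda_i^{-j}(\K)^j\phi_i$ for every $j$, so $\phi_i$ is smooth. The sets $J(h)$ are finite, and any given index lies outside $J(h)$ once $h$ is small. Since $\la v,\phi_i\ra=\la G^{-1}v,\phi_i\ra_*$, Parseval's identity gives
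\begin{equation}\label{eq:parseval}
\sum_i\lambda_i^{2j}|\la v,\phi_i\ra|^2=\la(\K)^{2j}G^{-1}v,v\ra,\qquad v\in\mathcal C^\infty(\pD),\quad j=0,1,2,\dots
\end{equation}
Moreover, $\phi_i\rightharpoonup0$ in $H^{-1/2}$, and an operator of order $-2$ is compact from $H^{-1/2}$ to $H^{1/2}$. Therefore
\begin{equation}\label{eq:compact}
\la R\phi_i,\phi_i\ra\to0\quad\text{as } i\to\infty,\qquad R\in\Psi^{-2}.
\end{equation}
Taking $R=(\Dm^{-1/2})^*\Dm^{-1/2}-G$, we find that the normalizing constants of \cite{ACL} satisfy
\begin{equation}\label{eq:c}
c_i:=\big\|\Dm^{-1/2}\phi_i\big\|_{L^2}^{-2}\to1 .
\end{equation}
For large $i$ we put $u_i:=c_i^{1/2}\Dm^{-1/2}\phi_i$, a unit vector in $L^2$.

\section{Pointwise Weyl's law and quantum variance for the NP operator}\label{sec:3}

Throughout, $h\in(0,1]$ is small, and constants do not depend on $h$. For a distribution $v$ on $\pD$ we define the seminorm
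\[
[v]_h:=\Big(h\sum_{i\in J(h)}|\la v,\phi_i\ra|^2\Big)^{1/2}.
\]

\subsection{An upper bound and a limit}

\begin{Lemma}\label{lem:bessel}
Let $t\in\frac12+\mathbb Z$. If $t\le\frac12$, or if Assumption (A) holds, then
\[
[v]_h\le C_t\,h^t\|v\|_{H^t},\qquad v\in H^t.
\]
\end{Lemma}

\begin{proof}
Write $t=\frac12-j$. If $j\ge0$, put $L=\K$. If $j<0$, put $L=\K+P$, where $P$ is the $\la\cdot,\cdot\ra_*$-orthogonal projection onto $\ker\K$. In this case $\K$ is elliptic, so $P$ has finite rank and a smooth kernel. Then $L$ and its $L^2$-adjoint $GLG^{-1}$ are elliptic and injective, and hence $L^{-1}\in\Psi^1$.

In both cases $L^jG^{-1}$ maps $H^t$ boundedly to $H^{-1/2}$, and
$\la L^jG^{-1}v,\phi_i\ra_*=\lambda_i^j\la v,\phi_i\ra$ for $i\in J(h)$. By Bessel's inequality,
$\sum_{J(h)}\lambda_i^{2j}|\la v,\phi_i\ra|^2\le C\|v\|_{H^t}^2$. It remains to note that $|\lambda_i|$ is comparable to $h$ on $J(h)$.
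\end{proof}

We use charts in which $d\sigma=dx$. They exist near every point: if $d\sigma=\rho\,dx$, replace $x_1$ by $\int_0^{x_1}\rho\,dx_1$. In such a chart, $d\xi$ is the Riemannian Lebesgue measure on each cotangent space. Fix a real smooth cutoff $\chi$ compactly supported in the chart. For a point $p$ of the chart and a function $f$ on $\R^n$ that defines a tempered distribution, set
\[
W_{p,h}f(x):=\chi(x)\,(2\pi h)^{-n/2}\int_{\R^n}e^{\ii(x-p)\cdot\xi/h}f(\xi)\,d\xi .
\]
With $\widehat u(\xi)=\int e^{-\ii x\cdot\xi}u(x)\,dx$, we have for smooth $u$
\begin{equation}\label{eq:pair}
\la u,W_{p,h}f\ra=\frac{(2\pi h)^{n/2}}{(2\pi)^{n}}\int e^{\ii p\cdot\xi}\,\overline{f(h\xi)}\,\widehat{\chi u}(\xi)\,d\xi .
\end{equation}
By Plancherel's theorem, uniformly in $p$,
\begin{equation}\label{eq:planch}
h^t\|W_{p,h}f\|_{H^t}\le C_t\big\|(h+|\xi|)^tf\big\|_{L^2(\R^n)},\qquad t\in\R .
\end{equation}
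If $A\in\Psi^m$ has principal symbol $a_0$, then $\chi A\chi=a(x,-\ii\partial_x)$ in the chart, where
\begin{equation}\label{eq:symbol}
|h^ma(x,\xi/h)|\le C(h+|\xi|)^m,\qquad h^ma(x,\xi/h)\to\chi(x)^2a_0(x,\xi).
\end{equation}
The limit is uniform in $x$ for each $\xi\ne0$.

We recall the method of moments \cite[Theorems 30.1 and 30.2]{B}. Let $\rho_h$ and $\rho$ be finite positive measures on $\R$, with $\rho$ compactly supported. If $\int \tau^jd\rho_h\to\int \tau^jd\rho$ for all integers $j\ge0$, then $\rho_h([r,s])\to\rho([r,s])$ whenever $r$ and $s$ are not atoms of $\rho$.

\begin{Lemma}\label{lem:moments}
Let $\chi=1$ near $p$, let $p_h\to p$, and let $f\in\mathcal C_c^\infty(\R^n\setminus\{0\})$. Then
\[
[W_{p_h,h}f]_h^2\to\int_{\{r\le H(p,\cdot)\le s\}}|\xi|_p\,|f(\xi)|^2\,d\xi\qquad\text{as }h\to+0 .
\]
\end{Lemma}

\begin{proof}
Put $v_h=W_{p_h,h}f$ and $F(y)=(2\pi)^{-n/2}\int e^{\ii y\cdot\xi}f(\xi)\,d\xi$, a Schwartz function. For $A\in\Psi^m$, the substitution $x=p_h+hy$ gives
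\[
h^m\la Av_h,v_h\ra=(2\pi)^{-n/2}\iint e^{\ii y\cdot\xi}\,h^ma(p_h+hy,\xi/h)\,f(\xi)\,\overline{F(y)}\,d\xi\,dy .
\]
By \eqref{eq:symbol} and dominated convergence, this tends to $\int a_0(p,\xi)|f(\xi)|^2d\xi$.

Take $A=(\K)^{2j}G^{-1}$, which has order $1-2j$ and principal symbol $H^j|\xi|_x$. By \eqref{eq:parseval}, the measures
$\rho_h:=h\sum_i|\la v_h,\phi_i\ra|^2\,\delta_{\lambda_i^2/h^2}$ satisfy
\[
\int\tau^j\,d\rho_h(\tau)=h^{1-2j}\la Av_h,v_h\ra\to\int H(p,\xi)^j\,|\xi|_p\,|f(\xi)|^2\,d\xi .
\]
These limits are the moments of the image $\rho$ of $|\xi|_p|f|^2d\xi$ under $H(p,\cdot)$. The measure $\rho$ has compact support. It has no atom in $(0,\infty)$, because a positive level set of $H(p,\cdot)$ meets each ray at most once. Hence $[v_h]_h^2=\rho_h([r,s])\to\rho([r,s])$.
\end{proof}

\subsection{Pointwise Weyl's law}

\begin{Theorem}\label{thm:weyl}
Let $\alpha\in\R$, and suppose that Assumption (A) holds or that $\alpha>-d/2$. Then, as $h\to+0$, uniformly in $p\in\pD$,
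\begin{equation}\label{eq:weyl}
(2\pi)^nh^{d+2\alpha}\sum_{i\in J(h)}c_i\big|\Dm^\alpha\phi_i(p)\big|^2\to V_\alpha(p)\int_{s^{-1/2}}^{r^{-1/2}}\tau^{d-1+2\alpha}\,d\tau .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{eq:c} we may drop the $c_i$. By \eqref{eq:polar}, the right-hand side is the integral of $|\xi|_p^{1+2\alpha}$ over $\Omega:=\{r\le H(p,\cdot)\le s\}$. Since $V_\alpha$ is continuous and $\pD$ is compact, it suffices to prove that the left-hand side, evaluated at $p_h$, tends to this integral whenever $h\to0$ along a sequence and $p_h\to p$. Call that quantity $E_h$. Choose $\chi=1$ near $p$, and abbreviate $W_h=W_{p_h,h}$.

Pick exponents $t_1<-\alpha-n/2<t_0$ to which Lemma \ref{lem:bessel} applies. If $\alpha>-d/2$, we can take $t_0=\frac12$, so that Assumption (A) is not used. Put
\[
w_h(\xi):=\min\big\{(h+|\xi|)^{t_0},(h+|\xi|)^{t_1}\big\},\qquad 0\le h\le1 .
\]
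Split a function $f$ into two parts according to which term gives the minimum. Lemma \ref{lem:bessel} and \eqref{eq:planch}, applied to each part, give
\begin{equation}\label{eq:weight}
[W_hf]_h\le C\|w_hf\|_{L^2}.
\end{equation}

Write $\chi\Dm^\alpha\chi=b(x,-\ii\partial_x)$ and $f_h(\xi):=h^\alpha\,\overline{b(p_h,\xi/h)}$. For small $h$, the point $p_h$ stays away from the support of $1-\chi^2$. Thus, for smooth $u$,
\[
\Dm^\alpha u(p_h)=(2\pi)^{-n}\int e^{\ii p_h\cdot\xi}\,b(p_h,\xi)\,\widehat{\chi u}(\xi)\,d\xi+\la u,R_h\ra,
\]
with $R_h$ bounded in $\mathcal C^\infty(\pD)$. Comparing with \eqref{eq:pair}, we obtain
\[
E_h^{1/2}=\big[W_hf_h+(2\pi h)^{n/2}h^\alpha R_h\big]_h=[W_hf_h]_h+\mathcal O(h^{n/2+\alpha+t_0}),
\]
where the last step is Lemma \ref{lem:bessel}. The error tends to zero.

By \eqref{eq:symbol}, $f_h(\xi)\to f_0(\xi):=|\xi|_p^\alpha$ for $\xi\ne0$. Also, $|w_hf_h|$ is at most $C(1+|\xi|^{\alpha+t_0})$ for $|\xi|\le1$, and at most $C|\xi|^{\alpha+t_1}$ for $|\xi|>1$. This majorant lies in $L^2(\R^n)$ by the choice of $t_0$ and $t_1$. Let $\psi\in\mathcal C_c^\infty(\R^n\setminus\{0\})$ with $0\le\psi\le1$. Apply Lemma \ref{lem:moments} to $\psi f_0$, and apply \eqref{eq:weight} and dominated convergence to $f_h-\psi f_0$. This gives
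\[
\limsup_{h\to0}\bigg|E_h^{1/2}-\Big(\int_\Omega\psi^2\,|\xi|_p^{1+2\alpha}\,d\xi\Big)^{1/2}\bigg|\le C\big\|(1-\psi)\,w_0f_0\big\|_{L^2}.
\]
Now let $\psi$ increase to $1$ on $\R^n\setminus\{0\}$. The right-hand side tends to zero, and the theorem follows.
\end{proof}

Integrating \eqref{eq:weyl} over $\pD$ with $\alpha=-\frac12$, we obtain the counting law
\begin{equation}\label{eq:count}
(2\pi h)^n\,\#J(h)\to\frac{r^{-n/2}-s^{-n/2}}{n}\int_{\pD}V_{-1/2}\,d\sigma .
\end{equation}

\subsection{The variance estimate}\label{sec:var}

In this subsection Assumption (A) holds, so $\Sigma:=\{H=1\}\subset T^*(\pD)$ is a compact hypersurface. Let $\sigma_H$ be the measure $d\sigma_{x,H}\,d\sigma(x)$ on $\Sigma$, and let $\mathfrak m:=\sigma_H/\sigma_H(\Sigma)$. By \eqref{eq:polar}, $\sigma_H$ is a constant multiple of the Leray measure $dx\,d\xi/dH$. It is therefore invariant under the flow $\Theta_t$ of the Hamiltonian vector field $X_H$. Let $\Pi$ be the orthogonal projection of $L^2(\Sigma,\mathfrak m)$ onto the invariant functions.

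We extend functions on $\Sigma$ homogeneously of degree zero in $\xi$. Take finitely many charts as above, with cutoffs satisfying $\sum_l\chi_l^2=1$. For $a\in L^2(\Sigma)$ and smooth $u$, define
\begin{equation}\label{eq:op}
\Op(a)u(x):=\sum_l\chi_l(x)\,(2\pi)^{-n}\int e^{\ii x\cdot\xi}\,a(x,\xi)\,\widehat{\chi_lu}(\xi)\,d\xi ,
\end{equation}
each term being computed in its own chart. If $a$ depends only on $x$, this is multiplication by $a$. If $a$ is smooth on $\Sigma$, then $\Op(a)\in\Psi^0$ with principal symbol $a$, since the region $|\xi|\le1$ contributes a smooth kernel. Put
\[
\Var_h(a):=\frac1{\#J(h)}\sum_{i\in J(h)}\big|\la\Op(a)u_i,u_i\ra\big|^2 .
\]

\begin{Proposition}\label{prop:var}
Under Assumption (A), for all small $h$ and all $a\in L^2(\Sigma)$,
\begin{equation}\label{eq:HS}
\Var_h(a)\le C\|a\|_{L^2(\Sigma)}^2 .
\end{equation}
Moreover, $\Var_h(a-\Pi a)\to0$ as $h\to+0$ for each $a\in L^2(\Sigma)$.
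\end{Proposition}

\begin{proof}
Lemma \ref{lem:bessel}, applied to $(\Dm^{-1/2})^*v$, shows that $\sum_{J(h)}|\la u_i,v\ra|^2\le Ch^{2t}\|v\|_{H^t}^2$ for each integer $t$. We combine this with \eqref{eq:planch}, using $t=0$ where $|\xi|\le1$ and $t=-n$ where $|\xi|>1$:
\[
\sum_{i\in J(h)}|\la u_i,W_{x,h}f\ra|^2\le C\int\min\{1,|\xi|^{-2n}\}\,|f(\xi)|^2\,d\xi .
\]
For $f=\overline{a(x,\cdot)}$, the right-hand side is at most $C\int_{\Sigma_x}|a|^2d\sigma_{x,H}$ by \eqref{eq:polar}. By \eqref{eq:pair} and homogeneity, the $l$-th term of $\Op(a)u_i(x)$ is $(2\pi h)^{-n/2}\chi_l(x)\la u_i,W_{x,h}f\ra$, with $W_{x,h}$ built from $\chi_l$. Integration in $x$ gives $\sum_{J(h)}\|\Op(a)u_i\|_{L^2}^2\le Ch^{-n}\|a\|_{L^2(\Sigma)}^2$. Together with \eqref{eq:count}, this proves \eqref{eq:HS}.

Next let $b\in\mathcal C^\infty(\Sigma)$. Take $B\in\Psi^3$ whose principal symbol is the extension of $b$ homogeneous of degree $3$. Then $\ii[(\K)^2,B]\in\Psi^0$, and its principal symbol equals $X_Hb$ on $\Sigma$. Hence $Q:=\ii G[(\K)^2,B]$ differs from $(\Dm^{-1/2})^*\Op(X_Hb)\Dm^{-1/2}$ by an element of $\Psi^{-2}$. By self-adjointness,
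\[
\la Q\phi_i,\phi_i\ra=\ii\,\big\la[(\K)^2,B]\phi_i,\phi_i\big\ra_*=0,\qquad i\in J(h).
\]
Thus \eqref{eq:compact} and \eqref{eq:c} give $\Var_h(X_Hb)\to0$.

If $e\in L^2(\Sigma)$ is orthogonal to all such $X_Hb$, then
$\frac{d}{dt}\int\overline e\,(b\circ\Theta_t)\,d\mathfrak m=\int\overline e\,X_H(b\circ\Theta_t)\,d\mathfrak m=0$ for all $b$, so $e$ is invariant. Consequently $a-\Pi a$ is an $L^2$-limit of functions $X_Hb$. Since $\Var_h^{1/2}$ is a seminorm, \eqref{eq:HS} gives
\[
\limsup_{h\to0}\Var_h(a-\Pi a)\le C\inf_b\|a-\Pi a-X_Hb\|_{L^2(\Sigma)}^2=0 .\qedhere
\]
\end{proof}

\section{Localization of plasmon resonances}\label{sec:4}

\subsection{Consequences of Weyl's law and of the variance estimate}

For $x\in\pD$ and $\delta>0$, let $\chi_{x,\delta}\ge0$ be a smooth function supported in $B_\delta(x)$ with $\int_{\pD}\chi_{x,\delta}\,d\sigma=1$. The next theorem contains \cite[Theorem 4.1]{ACL}, which asserts the same limit under Assumption (A) for a suitable choice of $\delta(h)$.

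\begin{Theorem}\label{thm:main}
Let $0<r<s$, $\alpha\in\R$ and $p,q\in\pD$. Suppose either that Assumption (A) holds, or that $\alpha>-d/2$ and some principal curvature at $q$ is nonzero. Then, for every choice of $\delta(h)\to0$, we have as $h\to+0$
\[
\frac{\sum_{i\in J(h)}c_i\int_{\pD}\chi_{p,\delta(h)}\,\big|\Dm^\alpha\phi_i\big|^2\,d\sigma}{\sum_{i\in J(h)}c_i\int_{\pD}\chi_{q,\delta(h)}\,\big|\Dm^\alpha\phi_i\big|^2\,d\sigma}
=\frac{\int_{\{H(p,\cdot)=1\}}|\xi|_p^{1+2\alpha}\,d\sigma_{p,H}}{\int_{\{H(q,\cdot)=1\}}|\xi|_q^{1+2\alpha}\,d\sigma_{q,H}}+o(1).
\]
For $\alpha=-\frac12$, the limit is the ratio of the volumes of the two characteristic varieties.
\end{Theorem}

\begin{proof}
Integrate the uniform limit \eqref{eq:weyl} against $\chi_{p,\delta(h)}$ and $\chi_{q,\delta(h)}$. Since $V_\alpha$ is continuous and $V_\alpha(q)>0$, the quotient tends to $V_\alpha(p)/V_\alpha(q)$.
\end{proof}

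We turn to individual eigenfunctions, under Assumption (A). Write $\mu(a)=\int a\,d\mu$, and let $\pi:\Sigma\to\pD$ be the projection. The ergodic decomposition theorem \cite[Theorem 8.20]{EW} provides a measurable family $(\mu_z)_{z\in\Sigma}$ of ergodic invariant probability measures such that $\Pi a(z)=\mu_z(a)$ almost everywhere, for each $a\in\mathcal C(\Sigma)$. Let $\nu$ be the image of $\mathfrak m$ under $z\mapsto\mu_z$. For $a,b\in\mathcal C(\Sigma)$ we then have
\begin{equation}\label{eq:dec}
\int_\Sigma(\Pi a)\,b\,d\mathfrak m=\int_\Sigma(\Pi a)(\Pi b)\,d\mathfrak m=\int\mu(a)\,\mu(b)\,d\nu(\mu).
\end{equation}
In particular, $\mathfrak m=\int\mu\,d\nu(\mu)$.

\begin{Theorem}\label{thm:qe}
Under Assumption (A), there are operators $\mathcal K_\mu$, indexed by the ergodic measures $\mu$ and with Schwartz kernels in $\mathcal D'(\pD\times\pD)$, such that
\begin{equation}\label{eq:id}
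\int\la\mathcal K_\mu u,v\ra\,d\nu(\mu)=\la u,v\ra,\qquad u,v\in\mathcal C^\infty(\pD),
\end{equation}
and the following holds with $g_i(\mu):=\la\mathcal K_\mu u_i,u_i\ra$. Given $0<r<s$, there are sets $S(h)\subset J(h)$ with $\#S(h)/\#J(h)\to1$ such that, for every $\varphi\in\mathcal C^\infty(\pD)$,
\begin{equation}\label{eq:qe}
\max_{i\in S(h)}\bigg|\int_{\pD}\varphi\,c_i\big|\Dm^{-1/2}\phi_i\big|^2d\sigma-\int(\pi_*\mu)(\varphi)\,g_i(\mu)\,d\nu(\mu)\bigg|\to0
\end{equation}
as $h\to+0$. Each $\pi_*\mu$ is a probability measure on $\pD$, and
\begin{equation}\label{eq:avg}
\int g_i\,d\nu=1,\qquad\int\pi_*\mu\,d\nu(\mu)=\frac{V_{-1/2}\,d\sigma}{\sigma_H(\Sigma)}.
\end{equation}
\end{Theorem}

\begin{proof}
In the polar coordinates \eqref{eq:polar}, definition \eqref{eq:op} reads $\la\Op(a)u,v\ra=\int_\Sigma a\,I_{u,v}\,d\mathfrak m$, where
\[
I_{u,v}(x,\eta):=\frac{\sigma_H(\Sigma)}{(2\pi)^n}\sum_l\chi_l(x)\,\overline{v(x)}\int_0^\infty e^{\ii\tau x\cdot\eta}\,\widehat{\chi_lu}(\tau\eta)\,\tau^{n-1}\,d\tau .
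\]
This function is continuous on $\Sigma$ and bounded by $C\|u\|_{\mathcal C^{n+1}}\|v\|_{\mathcal C^0}$. Hence $\la\mathcal K_\mu u,v\ra:=\mu(I_{u,v})$ defines a continuous operator from $\mathcal C^\infty(\pD)$ to $\mathcal D'(\pD)$, which has a Schwartz kernel. As in \cite{ACL}, it is the quantization of the measure $\mu$. Since $\mathfrak m=\int\mu\,d\nu$ and $\Op(1)=Id$, we get \eqref{eq:id} and \eqref{eq:avg}.

By \eqref{eq:dec} with $a=\varphi$ and $b=I_{u_i,u_i}$, the difference in \eqref{eq:qe} equals
\[
\ell_i(\varphi):=\la\Op(\varphi-\Pi\varphi)u_i,u_i\ra .
\]
We regard $\ell_i$ as a bounded functional on $H^n$, with norm $\|\ell_i\|$. Let $(e_j)$ be an orthonormal basis of $H^n$. Point evaluations are uniformly bounded on $H^n$, so $\sum_j|e_j(x)|^2\le C$ and hence $\sum_j\|e_j\|_{L^2(\Sigma)}^2<\infty$. Proposition \ref{prop:var} and dominated convergence now give
\[
\varepsilon(h):=\frac1{\#J(h)}\sum_{i\in J(h)}\|\ell_i\|^2=\sum_j\Var_h(e_j-\Pi e_j)\to0 .
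\]
Put $S(h):=\{i\in J(h):\|\ell_i\|^2\le\varepsilon(h)^{1/2}\}$. By Chebyshev's inequality, $\#S(h)/\#J(h)\ge1-\varepsilon(h)^{1/2}$. The maximum in \eqref{eq:qe} is at most $\varepsilon(h)^{1/4}\|\varphi\|_{H^n}$.
\end{proof}

\begin{Corollary}\label{cor:erg}
Suppose in addition that the flow of $X_H$ is ergodic for $\sigma_H$. Then, for every $\varphi\in\mathcal C^\infty(\pD)$, as $h\to+0$,
\[
\max_{i\in S(h)}\bigg|\int_{\pD}\varphi\,\Big(c_i\big|\Dm^{-1/2}\phi_i\big|^2-\frac{V_{-1/2}}{\sigma_H(\Sigma)}\Big)\,d\sigma\bigg|\to0 .
\]
\end{Corollary}

\begin{proof}
Here $\nu$ is the Dirac mass at $\mathfrak m$. Insert \eqref{eq:avg} into \eqref{eq:qe}.
\end{proof}

\subsection{Concentration at points of high curvature}

Formula \eqref{eq:V} expresses the limit in Theorem \ref{thm:main} through the principal curvatures. If the curvatures at $p$ are $\beta>0$ times those at $q$, the limit is $\beta^{d+2\alpha}$. For $\alpha>-d/2$, and in particular for the charge densities themselves, the more strongly curved point therefore carries the larger intensity. When $d=3$,
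\[
V_{-1/2}=\frac{\pi}{64}\big(3\kappa_1^2+2\kappa_1\kappa_2+3\kappa_2^2\big)
\]
on every smooth boundary, convex or not. This gives a check on the constants. By the Gauss-Bonnet theorem, \eqref{eq:count} becomes
\[
h^2\,\#J(h)\to\Big(\frac1r-\frac1s\Big)\frac{3\mathcal W-2\pi\chi(\pD)}{128\pi},
\]
where $\mathcal W=\frac14\int_{\pD}(\kappa_1+\kappa_2)^2d\sigma$ is the Willmore energy and $\chi(\pD)$ is the Euler characteristic. This agrees with \cite{M,MR}.

\appendix
\section{Remarks on the formulation of the theorems}\label{app}

\subsection{The measure on the characteristic variety}
In \cite{ACL}, $\sigma_{x,H}$ and $\sigma_H$ are called Riemannian measures. The properties used there, however, are the factorization of phase-space volume and the invariance under the flow, and these are properties of the Liouville measure. The distinction matters. Take a strictly convex surface of revolution in $\R^3$ whose poles $p$ and $q$ have curvatures in the ratio $\beta\ne1$. Then $\Sigma_p$ and $\Sigma_q$ are circles with radii in the ratio $\beta$. Arc length would give the limit $\beta^{2+2\alpha}$, whereas the true limit is $\beta^{3+2\alpha}$. Accordingly, the identity \eqref{eq:V} takes the place of the volume estimates in \cite[Section 4.2]{ACL}.

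\subsection{Regularity and dimension}
The introduction of \cite{ACL} takes $\pD$ to be twice H\"older continuously differentiable. Its theorems, however, involve derivatives of $\phi_i$ of arbitrary order and test functions in $\mathcal C^\infty(\pD)$, and its Section 3 uses that the Hamiltonian and the eigenfunctions are $\mathcal C^\infty$. We have therefore stated smoothness as a hypothesis, as the sequel \cite{ACLS} does. We make no claim for boundaries of finite smoothness. For $d=2$ the symbol \eqref{eq:k} vanishes identically and Assumption (A) never holds, so nothing is lost by taking $d\ge3$.

\subsection{Normalizations}
The Hamiltonian in \cite{ACL} is $16H$, and the window is written $rh\le\lambda_i^2\le sh$. The constant cancels from all ratios and normalized measures, and the window is \eqref{eq:J} after renaming $h$. The condition $0<r<s$ makes the windows finite and, for small $h$, nonempty. Orthogonality of the $\phi_i$ refers to the inner product for which $\K$ is self-adjoint.

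Finally, \cite[Theorem 4.2]{ACL} writes the measure $\pi_*\mu$ as $\mu(x)\,d\sigma(x)$. A density need not exist: on the sphere, $\pi_*\mu$ is carried by a great circle. We have kept the measure. By \eqref{eq:avg}, its $\nu$-average does have a density, whose values at $p$ and $q$ are in the ratio $\sigma_{p,H}(\Sigma_p)/\sigma_{q,H}(\Sigma_q)$, as stated there.

\end{document}
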